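\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\title{The longest increasing trails and paths in\\ randomly edge-ordered random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
Order the edges of $G_{n,p}$ uniformly at random. Angel, Ferber, Sudakov and Tassion proved that for $np\gg\log n$ the longest increasing trail has length $(1+o(1))enp$ with high probability, and that the same is true of paths if $p=o(1)$. They asked for the length of the longest increasing path when $p$ is constant.

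We show that it is $(\alpha+o(1))n$, where $\alpha(1-\alpha)^{(1-\alpha)/\alpha}=p$, and that the error term has a phase transition at $p=1/4$. Below this point the length is $\alpha n-n^{(1-2\alpha)/(1-\alpha)+o(1)}$. Above it, we determine the length up to an error which is bounded in probability, and we prove a log-normal limit law for the number of increasing paths. For $p=1$ this confirms a conjecture of Martinsson. We also find the second-order term for trails whenever $np\gg\log n$. In particular, the longest increasing trail in a randomly ordered $K_n$ has length $en-(e\pi^2/2+o(1))n/\log^2n$.
\end{abstract}

\section{Introduction}

An \emph{edge ordering} of a graph is a linear order on its edges. A \emph{trail} is a walk with no repeated edge and a \emph{path} is a walk with no repeated vertex. Their \emph{length} is their number of edges, and they are \emph{increasing} if each edge is larger than the one traversed before it.

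Chv\'atal and Koml\'os \cite{CK} asked in 1971 how long an increasing trail or path can be guaranteed in every edge ordering of $K_n$. Graham and Kleitman \cite{GK} showed that for trails the answer is $n-1$ once $n\ge6$. For paths it lies between $n^{1-o(1)}$, by Buci\'c et al.\ \cite{B+}, and $(1/2+o(1))n$, by Calderbank, Chung and Sturtevant \cite{CCS}.

The study of random orderings was begun by Lavrov and Loh \cite{LL}. They showed that a uniformly random edge ordering of $K_n$ has an increasing Hamilton path with probability at least $1/e-o(1)$, and Martinsson \cite{Mart} proved that it has one with high probability (whp). Let $L^*$ and $L$ be the lengths of the longest increasing trail and path in $G_{n,p}$ with a uniformly random edge ordering. For $p=\omega(\log n/n)$, Angel, Ferber, Sudakov and Tassion \cite{AFST} proved that whp $L^*=(1+o(1))enp$, and that $L=(1+o(1))enp$ if also $p=o(1)$. For constant $p$ their method gives paths of length about $(1-e^{-ep})n$, and they left the asymptotics of $L$ as an open problem. Later work has concentrated on the range $p=\Theta(\log n/n)$. There Casteigts et al.\ \cite{CRRZ} found the thresholds for connectivity by increasing paths, and Broutin, Kam\v{c}ev and Lugosi \cite{BKL} found the asymptotics of $L$. See \cite{BC,BLP} for inhomogeneous models.

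Our first theorem sharpens the main result of \cite{AFST} in its entire range.

\begin{theorem}\label{trails}
Let $p=\omega(\log n/n)$. Then whp
\[
L^*=enp+(1+o(1))\log n-\Big(\frac{e\pi^2}{2}+o(1)\Big)\frac{np}{\log^2n}.
\]
\end{theorem}

\noindent
The last term has the form predicted by Brunet and Derrida \cite{BD} for branching systems of bounded size, and proved for branching random walks with selection in \cite{BG}. Corrections of this kind are also known for longest paths in random acyclic digraphs \cite{MR} and for minimum mean-weight cycles \cite{MW,DSW}. We borrow from these works the idea of confining a random walk to a strip of width $\log n$.

To state our result for paths, let $X_k$ count the increasing paths of length $k$ (paths are always directed). Writing $(n)_k$ for the falling factorial, we have
\[
\mu_k:=\E[X_k]=(n)_{k+1}\frac{p^k}{k!}=(n-k)\binom nk p^k .
\]
On the exponential scale, $\mu_k$ passes from large to small at $k=\alpha n$, where $\alpha=\alpha(p)\in(0,1]$ is the solution of
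\[
\alpha(1-\alpha)^{(1-\alpha)/\alpha}=p .
\]
For example $\alpha(1)=1$ and $\alpha(1/4)=1/2$, while $\alpha\sim ep$ as $p\to0$.

\begin{theorem}\label{paths}
Let $p=\omega(\log n/n)$. Then whp $L=(1+o(1))\alpha n$. More precisely:
\begin{enumerate}[(a)]
\item If $p=o(1/\log n)$, then whp
\[
L=\alpha n+(1+o(1))\log n-\Big(\frac{e\pi^2}{2}+o(1)\Big)\frac{np}{\log^2n}.
\]
\item If $p=\Omega(1/\log n)$ and $p\le 1/4+o(1)$, put $\beta=\max\{\frac{1-2\alpha}{1-\alpha},0\}$. Then, for an absolute constant $C$, whp
\[
n^{\beta}\log^{-C}n-3\log n\le \alpha n-L\le n^\beta\log^Cn .
\]
\item If $p\to p_0>1/4$, then $L-\max\{k:\mu_k\ge1\}$ is bounded in probability. In particular, for fixed $1/4<p<1$,
\[
L=\alpha n+\frac{\alpha\log n}{2\log\frac1{1-\alpha}}+O_{\P}(1).
\]
\end{enumerate}
\end{theorem}

\noindent
The first assertion is due to \cite{AFST} for $p=o(1)$. For $p=\Omega(1)$ it follows from (b) and (c), and it solves the open problem mentioned above. Part (c) is a consequence of the following limit law.

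\begin{theorem}\label{lognormal}
Let $p\to p_0\in(1/4,1]$, and put $\alpha=\alpha(p_0)$ and $\rho=\alpha/p_0$. If $k/n\to\alpha$ and $\mu_k\to\infty$, then $X_k/\mu_k$ converges in distribution to $\exp(\sigma\cN-\sigma^2/2)$, where $\cN$ is standard normal and
\[
\sigma^2=2\alpha\rho(1-p_0)+\frac{\alpha\rho^2}{2-\rho}.
\]
\end{theorem}

\noindent
For $p=1$ and $k=n-1$ we get that the number of increasing Hamilton paths, divided by $n$, converges to $e^{\cN-1/2}$. This was conjectured by Martinsson \cite{Mart}, who showed that every subsequential limit has the right moments; these do not determine the law. It also follows that an increasing Hamilton path exists whp if $np^{n-1}\to\infty$, whereas whp there is none if $np^{n-1}\to0$.

Finally, we note what remains open. Part (b) gives the second-order term only up to a polylogarithmic factor, and its lower bound on $L$ is vacuous for $p$ of order $1/\log n$. We expect that $\alpha n-L$ has order exactly $n^\beta$ for fixed $p<1/4$, but we do not prove this.

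\section{Auxiliary results}

Throughout, $h=\log n$ and $n$ is large. We give the edges of $K_n$ independent labels $U_e$, uniform in $[0,1]$, and let $G_{n,p}$ consist of the edges with $U_e\le p$, ordered by their labels. An increasing trail is understood to have all its labels at most $p$. Put
\[
\rho=\frac\alpha p,\qquad \kappa=\frac{\alpha}{1-\alpha},\qquad
\psi(x)=-\frac1x\int_0^x\log(1-y)\,dy=\sum_{i\ge1}\frac{x^i}{i(i+1)} .
\]
Then $\psi(x)\le x$ and $\psi'\ge1/2$ on $[0,1)$, and for $\alpha<1$
\begin{equation}\label{eq:psi}
\log\rho=1-\psi(\alpha)=\frac{\log(1+\kappa)}{\kappa},\qquad (n)_v\ge n^ve^{-v\psi(v/n)}.
\end{equation}
Thus $\alpha$ increases with $p$, we have $\rho<2$ exactly when $p>1/4$, and $\alpha=ep-(ep)^2/2+O(p^3)$. The concave function $\Phi(x)=x\log(p/x)-(1-x)\log(1-x)$ satisfies
\begin{equation}\label{eq:Phi}
\frac1{n+1}\le\mu_ke^{-n\Phi(k/n)}\le n,\qquad \Phi(0)=\Phi(\alpha)=0,\qquad \Phi'(\alpha)=\frac{\log(1-\alpha)}{\alpha}.
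\end{equation}
Since $n^{\ell+1}u^\ell/\ell!\le ne^{enu-\ell}$, for any interval $J$ of length $u$ and any $x>0$ we have
\begin{equation}\label{eq:gain}
\P[\text{some increasing trail has at least $enu+x$ labels in $J$}]\le ne^{-x}.
\end{equation}

A \emph{window} is an interval of length between $600h/n$ and $1200h/n$. The first lemma says that a window suffices to join two given vertices. For the complete graph the sharp constants are found in \cite{CRRZ}.

\begin{lemma}\label{connect}
Let $H$ have $r\in[n/3,n]$ vertices and minimum degree at least $0.6r$. Give its edges independent labels, uniform on a set of measure between $1/2$ and $1$ which contains a window $J$. Then for any two vertices $y\ne z$, with probability at least $1-n^{-4}$ there is an increasing path from $y$ to $z$ with labels in $J$ and length at most $h^2$.
\end{lemma}

\begin{proof}
Except with probability $e^{-\Omega(n)}$, no vertex meets more than $0.04r$ edges with labels in $J$. Reveal the labels in the first half of $J$ in increasing order, and follow the set of vertices reachable from $y$. While this set has size $s\le r/2$, at least $0.06rs\ge sn/50$ unrevealed edges leave it, and each appears at rate at least $1$. So the time needed to exceed $r/2$ vertices is dominated by a sum of independent exponentials of rates $sn/50$, $1\le s\le n$. This sum is distributed as the maximum of $n$ independent exponentials of rate $n/50$, and exceeds $300h/n$ with probability at most $n^{-5}$.

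The same argument, run backwards, shows that more than $r/2$ vertices reach $z$ in the second half of $J$. The two sets meet, and erasing loops gives a path. The bound on its length follows from \eqref{eq:gain}, applied with $u=2|J|$.
\end{proof}

Given a parameter $\lambda$, put $T=\lambda p$. The \emph{profile} of an increasing trail is the function $S(t)=N(t)-t$ on $[0,T]$, where $N(t)$ is the number of its labels in $[0,t/\lambda]$. Inside probabilities we use the same letters for a Poisson process $N$ of rate $1$ and for $S(t)=N(t)-t$. Comparing densities, a fixed trail of length $k$ is increasing and has its profile in a set $\cA$ with probability
\begin{equation}\label{eq:poisson}
\lambda^{-k}e^{T}\,\P[S\in\cA,\ N(T)=k].
\end{equation}
Write $\osc=\sup-\inf$ and $\Lambda_w=\pi^2/(2w^2)$. We need the following version of Mogul'skii's small deviation estimate \cite{Mog}.

\begin{lemma}\label{strip}
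Let $w\to\infty$.
\begin{enumerate}[(a)]
\item For $1\le g\le w$ and $t\ge0$, $\ \P[\osc_{[0,t]}S\le w]=O\big((w/g)^2\exp(-\Lambda_{w+3g}t)\big)$.
\item If $w\ll T=O(w^3)$, there is an integer $k=T+w-o(w)$ such that
\[
\P[\osc_{[0,T]}S\le w,\ N(T)=k]\ge\exp(-\Lambda_wT-o(w)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For large $W$ put $\omega=\pi/W$, $u=\log(\omega/\sin\omega)$ and $f(x)=e^{ux}\sin\omega x$. Then $f(x+1)-f(x)-f'(x)=-\chi f(x)$, where
\[
\chi=1+u-\omega\cot\omega=\Lambda_W+\omega^4/36+O(\omega^6).
\]
Hence $e^{\chi t}f(x+S(t))$ is a martingale. Note that $f=O(1)$ on $[0,W]$.

(a) Take $W=w+3g$. If the oscillation is at most $w$, then $x+S$ stays in $[g,W-g]$ for one of $O(w/g)$ fixed values of $x$. On this interval $f=\Omega(g/w)$, and at the exit time $f\ge0$. Optional stopping gives the bound.

(b) Take $g=w^{0.9}$, $W=w-2g$ and $t_0=\min\{\sqrt{Tw},w^{3/2}\}$. When $1+S$ exits $(0,W)$ we have $f\le0$. So it stays in this interval up to time $T-t_0$ with probability $\Omega(f(1)e^{-\chi T})=\exp(-\Lambda_wT-o(w))$.

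In the remaining time we ask $1+S$ to stay within $g$ of the straight line from its current position to $W$. This line has slope $0\le\theta\le w/t_0=o(1)$. For a Poisson process of rate $1+\theta$ this event has probability at least $1/2$ by Doob's inequality, since $t_0\ll g^2$. On this event the density of rate $1$ with respect to rate $1+\theta$ is at least $\exp(-\theta^2t_0-\theta g)=e^{-o(w)}$. Altogether the oscillation is at most $w$ and $S(T)=w-O(g)$. Choose the most likely value of $N(T)$.
\end{proof}

Next we describe how two increasing paths overlap, in the spirit of \cite{LL,Mart}. The \emph{runs} of two paths are the components of the graph formed by their common edges. If both paths are increasing, they visit the runs in the same order, and only a run consisting of one edge can be traversed in opposite directions.

Let $A$ be a uniformly random path of length $k$ in $K_n$, and let $t_1<\dots<t_k$ be the order statistics of $k$ uniform points of $[0,p]$, all independent of $U$. Put $t_0=0$ and $t_{k+1}=p$. The \emph{planted labeling} $U'$ is obtained from $U$ by giving the $i$th edge of $A$ the label $t_i$. Let $X_k'$ be the number of increasing paths of length $k$ in $U'$.

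Consider a family $\cI$ of $j$ vertex-disjoint nontrivial subpaths of $A$, of which $j_1$ are single edges. Let $c$ be their total number of edges, and put $v=c+j$ and $m=k-c$. Each subpath spans an interval $[t_a,t_b]$ of labels. Removing these intervals from $[0,p]$ leaves $j+1$ \emph{gaps}, whose total length we call $F$. Given $A$ and $(t_i)$, let $\nu(\cI)$ be the expected number of increasing paths of length $k$ in $U'$ whose family of runs with $A$ is $\cI$.

\begin{lemma}\label{plant}
\begin{enumerate}[(a)]
\item The law of $U'$ has density $X_k/\mu_k$ with respect to that of $U$. In particular, $\P[X_k'\le\mu_k/n]\le1/n$ and $\E[X_k']=\E[X_k^2]/\mu_k$.
\item We have $\nu(\cI)\le 2^{j_1}(n-v)_{k+1-v}\,F^m/m!$. If $c=O(1)$ and $k/n\to\alpha$, this bound may be multiplied by $e^{-2\alpha^2}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $A$, the labeling $U'$ is distributed as $U$ conditioned on $A$ being increasing. Averaging over $A$ gives (a).

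For (b), choose the directions of the single edges, and the numbers $m_0,\dots,m_j$ of edges of the new path in the gaps. There are then at most $(n-v)_{k+1-v}$ ways to choose its other vertices. If the gaps have lengths $F_i$, the new labels are as required with probability $\prod F_i^{m_i}/m_i!$. These products sum to $F^m/m!$. Finally, let $c=O(1)$ and choose the other vertices at random. For fixed $i$, the number of additional edges shared with $A$ has $i$th factorial moment $(1+o(1))k^{2i}(2/n^2)^i$, uniformly in the earlier choices. So it is zero with probability $e^{-2\alpha^2}+o(1)$.
\end{proof}

The following lemma takes the place of the lemma on trees in \cite{AFST}.

\begin{lemma}\label{block}
Fix $K,\delta>0$. Let $H$ have between $n/2$ and $n$ vertices, all of degree $(1+o(h^{-2}))\Delta$, where $\Delta\ge n/3$. Give its edges independent uniform labels in $[0,1]$, and suppose that $h\ll\Delta u\le Kh^3$. Then with probability $1-n^{-\Omega(1)}$ there is an increasing path in $H$ with labels in $[0,u]$ and length at least $e\Delta u(1-\Lambda_h)+(1-\delta)h$.
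\end{lemma}

\begin{proof}
Put $w=(1-\eps)h$, $\lambda=\Delta e^{1-\Lambda_w}$ and $T=\lambda u$, and take $k$ from Lemma~\ref{strip}(b). If $\eps$ is small in terms of $K$ and $\delta$, then $k$ exceeds the required length. Call a path of length $k$ \emph{good} if it is increasing, its labels lie in $[0,u]$ and its profile has oscillation at most $w$. Let $Z$ count the good paths. As $k=O(h^3)$, the graph $H$ has $n\Delta^ke^{o(h)}$ paths of length $k$. By \eqref{eq:poisson},
\[
\E[Z]\ge n(\Delta/\lambda)^k\exp\big((1-\Lambda_w)T-o(h)\big).
\]

Condition on the labels of a good path $A$. Fix a family of $j\ge1$ runs with $c$ edges, whose labels span intervals of total length $\tau/\lambda$. We count the good paths $B$ with these runs as in Lemma~\ref{plant}(b). Given the directions and the numbers $m_i$, there are at most $\Delta^{k+1-c-j}e^{o(h)}$ choices of $B$, built outwards from a run. In each gap the profile of $B$ has oscillation at most $w$. Apply \eqref{eq:poisson} in each gap, sum over the $m_i$, and use Lemma~\ref{strip}(a) with $g=1$. The expected number of such $B$ is then at most
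\[
\Delta^{k+1-c-j}\lambda^{c-k}\exp\big((1-\Lambda_w)(T-\tau)+j\cdot o(h)\big)
\le\E[Z]\,n^{-j}\exp\big((1-\Lambda_w)(c-\tau)+j\cdot o(h)\big).
\]
Since $A$ is good, $c-\tau\le jw$, so this is at most $\E[Z]n^{-(\eps-o(1))j}$. There are at most $k^{2j}=n^{o(j)}$ families of $j$ runs, and edge-disjoint paths are independent. Thus $\E[Z^2]\le(1+n^{-\eps/2})\E[Z]^2$, and Chebyshev's inequality completes the proof.
\end{proof}

Our last lemma is a fractional moment bound. It will replace the second moment when $p\le1/4$.

\begin{lemma}\label{frac}
Fix $K>0$ and let $1/h\le\theta\le1$. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ with $\log\E[e^{\theta\zeta_1}]\le-h^{-2}/100$, and put $w_{a,b}=\frac Kn\exp\sum_{a<i\le b}\zeta_i$. Then whp
\[
\prod_{0\le a\le b\le n}(1+w_{a,b})\le\exp(h^4n^{1-\theta}).
\]
\end{lemma}

\begin{proof}
We have $\log(1+w)\le w^\theta/\theta$ and $\sum_{a,b}\E[w_{a,b}^\theta]=O(h^2n^{1-\theta})$. Apply Markov's inequality.
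\end{proof}

\section{Proof of Theorem \ref{trails}}\label{sec:trails}

For the upper bound we show that the profile of a long trail is confined to strips of width about $h$, which is costly in the first moment. For the lower bound we follow the plan of \cite{AFST} and join paths found in consecutive ranges of labels. Write $\Lambda=\Lambda_h$.

\paragraph{Upper bound.}
Take $\lambda=en$, so that $T=enp$. Put $\cE=h+T/h^2$ and fix $0<\eps<1/20$.

\begin{claim}\label{confine}
Let $k\ge T-o(T/h)$. There is a set $\cA$ of profiles with
\[
\P[S\in\cA]\le\exp(-\Lambda T+55\eps\cE+o(\cE))
\]
such that whp every increasing trail of length $k$ has its profile in $\cA$.
\end{claim}

\begin{proof}
Let $a=a(\eps)$ be a large constant. Cut $[0,T]$ into $M=\lfloor T/(ah^2)\rfloor$ \emph{cells} of length $ah^2$ and a remainder. Group these into $M'=O(1+T/h^4)$ consecutive \emph{blocks} of length $O(h^4)$. The \emph{rise} of $S$ on an interval is the supremum of $S(t)-S(s)$ over $s\le t$ in that interval. A block is \emph{bad} if the profile of some increasing trail has rise more than $(1+\eps)h$ on it. Applying \eqref{eq:gain} to the time intervals with integer endpoints, we see that a given block is bad with probability $O(h^8n^{-\eps})$, and that whp no profile has rise more than $4h$ on $[0,T]$. Whp there are at most $n^{-\eps/2}M'$ bad blocks. Assume that both events hold.

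Let $S$ be the profile of an increasing trail of length $k$. Call a cell \emph{wide} if $S$ has oscillation more than $(1+2\eps)h$ on it. On a block $[s,t]$ we have
\[
S(s)-\inf_{[s,t]}S\le4h+S(s)-S(t),
\]
and the right-hand sides sum to $4hM'+T-k$. If the block is not bad, each wide cell in it lowers the running infimum of $S$, started at $s$, by at least $\eps h$. So the number of wide cells is at most
\[
\frac{4hM'+T-k}{\eps h}+O(h^2n^{-\eps/2}M')=o(\cE).
\]
Let $\cA$ be the set of profiles with at most this many wide cells.

For the Poisson process the cells are independent. By Lemma~\ref{strip}(a) with $g=\eps h$, a cell fails to be wide with probability at most $q=O(\eps^{-2})e^{-(1-10\eps)a\pi^2/2}$. If $a$ is large enough, then
\[
\P[S\in\cA]\le2^Mq^{M-o(\cE)}\le\exp(-(1-11\eps)\Lambda T+o(\cE)).
\]
This proves the claim, as $\Lambda T\le5\cE$.
\end{proof}

Take $k=\lceil T+h-\Lambda T+60\eps\cE\rceil$. There are at most $n^{k+1}$ trails of length $k$. By \eqref{eq:poisson}, the expected number of increasing ones with profile in $\cA$ is at most
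\begin{equation}\label{eq:trailcount}
e^{h+T-k}\,\P[S\in\cA]\le e^{-5\eps\cE+o(\cE)}=o(1).
\end{equation}
Hence whp $L^*<k$. As $\eps$ is arbitrary, the upper bound follows.

\paragraph{Lower bound.}
If $np=O(h^3)$, apply Lemma~\ref{block} to $K_n$. Passing to subsequences, we may therefore assume that $np\gg h^3$, in which case the term $\log n$ is negligible. Fix a large $K$ and divide $[0,p]$ into $M$ equal \emph{periods}. Each consists of a window of length $600h/n$ followed by an interval of length $u\in[Kh^3/n,2Kh^3/n]$, which we call its \emph{main part}. Then $Mu\ge p(1-600/(Kh^2))$.

By Lemma~\ref{block} and Markov's inequality, whp all but $n^{-\Omega(1)}M$ of the main parts carry an increasing path of length at least $enu(1-\Lambda)$. By Lemma~\ref{connect} and the union bound, whp every window joins every ordered pair of vertices. Join each of these paths to its predecessor through the window of its period. The labels along the resulting walk are strictly increasing, so it is a trail. Its length is at least $enp(1-\Lambda)-O(np/(Kh^2))$, and $K$ is arbitrary. \hfill$\Box$

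\section{Proof of Theorem \ref{paths}}

\subsection*{Part (a)}

We modify the proof of Theorem~\ref{trails} and keep its notation. For the upper bound take $k=\lceil\alpha n+h-\Lambda T+60\eps\cE\rceil$. As $p=o(1/h)$, Claim~\ref{confine} applies, and $k^2/(2n)=T-\alpha n+o(\cE)$. There are at most $n^{k+1}e^{-k^2/(2n)}$ paths of length $k$. The extra factor compensates for the change in $k$, so their contribution is again at most $e^{-5\eps\cE+o(\cE)}$, as in \eqref{eq:trailcount}.

If $np=O(h^3)$, then $\alpha n=enp+o(1)$ and Lemma~\ref{block} gives the lower bound. If $np\gg h^3$, we go through the periods in order and extend a path $P$, stopping if it reaches $3np$ vertices. Let $G_t$ be the graph of edges with labels at most $t$. By Hoeffding's inequality, whp for every endpoint $t$ of a period all degrees in $G_t$ are $tn+O(n^{3/4})$, and any disjoint vertex sets $V_1,V_2$ are joined by at most $t|V_1||V_2|+n^{3/2}$ edges of $G_t$. We abandon the construction if the revealed edges contradict this.

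Suppose that a period starts at $t$, that exactly the labels up to $t$ have been revealed, and that $r$ vertices lie outside $P$. At most $n^{3/4}$ of them have more than $t|V(P)|+n^{3/4}$ neighbors on $P$ in $G_t$. Delete these vertices and $V(P)$ from the complement of $G_t$. In the resulting graph $H$ all degrees are
\[
(1-t)r+O(np^2+n^{3/4})=(1+o(h^{-2}))(1-t)r,
\]
and the labels are independent and uniform on $[t,1]$. Reveal the labels in the main part of the period. By Lemma~\ref{block}, with probability $1-n^{-\Omega(1)}$ they give an increasing path $P'$ in $H$ of length $\lceil eru(1-\Lambda)\rceil$.

Next reveal the labels in the window. Apply Lemma~\ref{connect} to the previously unrevealed edges among the end of $P$, the start of $P'$, and the vertices on neither path. With probability $1-n^{-4}$ this joins $P$ to $P'$. (If $P$ is empty, no joining is needed.) If either step fails, we leave $P$ unchanged.

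Each successful period multiplies $r$ by at most $1-eu(1-\Lambda)$, and whp at most $n^{-\Omega(1)}M$ periods fail. Since $1-e^{-ep}=\alpha+O(p^3)$, we get whp
\[
L+1\ge n\Big(1-\exp\big(-ep(1-\Lambda)+O(p/(Kh^2))\big)\Big)\ge\alpha n-enp\Lambda-O(np/(Kh^2)).
\]
As $K$ is arbitrary, this proves (a).

\subsection*{Part (b), upper bound on $L$}

In part (b) we have $\alpha\le1/2+o(1)$, $\kappa\le1+o(1)$ and $\beta=\max\{1-\kappa,0\}$. By \eqref{eq:Phi}, whp $L<\alpha n+2h$. So we may assume that $d:=n^\beta/h^5>h$, and in particular that $\beta=1-\kappa$. We show that whp $L<k:=\lfloor\alpha n-d\rfloor$. The reason is that the graph has too few stretches with tightly packed labels.

For an integer $\ell$ put $s=\ell/(1+\kappa)$ and $y=\ell\log\rho-s$. By \eqref{eq:psi}, $y=\Theta(\kappa\ell)$, and we can choose $\ell=O(h^2)$ so that $y=h+\frac14\log h+O(1)$. Stirling's formula and \eqref{eq:psi} give
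\[
q:=e^{-s}s^\ell/\ell!=\Theta(\ell^{-1/2}e^{-\kappa y})=\Omega(n^{-\kappa}h^{-5/4}).
\]
Choose $M=\lfloor\alpha n/s\rfloor=\Omega(n/h^3)$ disjoint \emph{slots} of length $s/(\rho n)$ in $[0,p]$, and note that $Mq\gg d$. A given slot carries an increasing path of length $\ell$ with probability at most
\[
n^{\ell+1}\Big(\frac{s}{\rho n}\Big)^\ell\frac1{\ell!}=qne^{-y}=o(q).
\]
So whp every increasing path has exactly $\ell$ labels in at most $Mq/2$ slots.

On the other hand, condition on a fixed path of length $k$ being increasing. Its labels then form a Poisson process of rate $\rho n$ on $[0,p]$, conditioned to have $k$ points. The latter event has probability $e^{-O(d+h)}$, because $\rho np=\alpha n$. Without the conditioning, the number of slots with exactly $\ell$ points is $\mathrm{Bin}(M,q)$. By Chernoff's bound and \eqref{eq:Phi}, the expected number of increasing paths of length $k$ with at most $Mq/2$ such slots is at most
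\[
\mu_k\,e^{O(d+h)-Mq/8}=e^{O(d)-Mq/8}=o(1).
\]
Thus whp $L<k$.

\subsection*{Part (b), lower bound on $L$}

We plant a path $A$ and show that $U'$ contains an increasing path $B$ which shares few edges with $A$. We then replace those edges by detours. The use of planting to find a copy with a small missing part comes from the work on spread measures of Frankston, Kahn, Narayanan and Park \cite{FKNP}, in the form given by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

Take $C=10^4$. We may assume that $\kappa\ge C(\log h)/h$, since otherwise $n^\beta h^C\ge n$. Put $D=\lceil n^\beta h^7\rceil$, $k=\lfloor\alpha n-D\rfloor$ and $\mu=\mu_k$. Then $D\le nh^{-100}$, and $\mu\ge e^{D/2}$ by \eqref{eq:Phi}.

\begin{claim}\label{overlap}
Whp the labels $(t_i)$ satisfy $\sum_{\cI:\,c>D}\nu(\cI)\le\mu/n^2$ and $\sum_{\cI}\nu(\cI)\le\mu e^{D/2}$.
\end{claim}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent standard exponentials. We realize the labels by setting $\lambda=(\xi_1+\dots+\xi_{k+1})/p$ and $t_i-t_{i-1}=\xi_i/\lambda$. Whp $|\lambda p-k|\le\sqrt{kh}$, and then
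\[
\lambda=(1+O(h^{-3}))\rho n,\qquad k!/p^k\le n^2\lambda^ke^{-\lambda p}.
\]
For a family $\cI$ put $x=v/n\le\alpha$. We use the inequality $F^m/m!\le z^{-m}e^{zF}$ in Lemma~\ref{plant}(b) with two values of $z$. Taking $z=\lambda$ gives $\nu(\cI)\le n^2\mu\,2^j\lambda^ce^{-\lambda(p-F)}/(n)_v$. By \eqref{eq:psi} it follows that, for an absolute constant $K$,
\begin{equation}\label{eq:runs}
\nu(\cI)\le n^2\mu\prod_{\text{runs }[t_a,t_b]}\frac Kn\exp\sum_{a<i\le b}\Big(\log\rho+\psi(x)-\xi_i+O(h^{-3})\Big).
\end{equation}
Taking $z=(1-\alpha)\lambda$ gives $\nu(\cI)\le2^j(n-v)^{m+1-j}z^{-m}e^{zF}$. The $j+1$ gaps involve $m+j+1$ of the $\xi_i$, so
\begin{equation}\label{eq:gaps}
\nu(\cI)\le n^2\prod_{\text{gaps }[t_a,t_b]}\frac Kn\exp\sum_{a<i\le b}\Big((1-\alpha)\xi_i-\log\rho+\log\frac{1-x}{1-\alpha}+O(h^{-3})\Big).
\end{equation}
A family is determined by its runs, and also by its gaps. Hence if the summands in \eqref{eq:runs} or \eqref{eq:gaps} are bounded by i.i.d.\ variables $\zeta_i$, the sum of the products over all families is bounded by the product in Lemma~\ref{frac}.

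Consider the functions
\begin{align*}
f_1(\theta)&=\log\E\big[e^{\theta(\log\rho-\xi_1)}\big]=\theta\log\rho-\log(1+\theta),\\
f_2(\theta)&=\log\E\big[e^{\theta((1-\alpha)\xi_1-\log\rho)}\big]=-\theta\log\rho-\log(1-(1-\alpha)\theta).
\end{align*}
By \eqref{eq:psi}, both vanish at $0$ and at $\kappa$. In between, their second derivatives are at least $(1-\alpha)^2\ge1/5$. So both are at most $-\theta(\kappa-\theta)/10$ on $[0,\kappa]$. Put $\theta_0=\min\{\kappa,1\}-1/h$, so that $n^{1-\theta_0}=en^\beta$. We apply Lemma~\ref{frac} in four ranges of $x$; the resulting bounds hold whp.

\begin{enumerate}
\item $x\le h^{-3}$. Use \eqref{eq:runs} with $\zeta_i=\log\rho+2h^{-2}-\xi_i$ and $\theta=\theta_0$. After doubling $K$ we have a factor $e^{-c/h^2}$ to spare, so
\[
\textstyle\sum e^{c/h^2}\nu(\cI)\le n^2\mu\exp(eh^4n^\beta).
\]

\item $h^{-3}<x\le0.99\alpha$. Here $\log\rho+\psi(x)\le1-\alpha/200$. Use \eqref{eq:runs} with $\theta=\alpha/300$ and $\zeta_i=1-\theta-\xi_i$, for which $\log\E[e^{\theta\zeta_1}]\le-\theta^2/2$. Again $e^{-c/h^2}$ is spare, and $c\ge v/2\ge n/(2h^3)$. So
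\[
\textstyle\sum\nu(\cI)\le n^2\mu\exp\big(h^4n^{1-\alpha/300}-n/(2h^5)\big).
\]

\item $0.99\alpha<x<\alpha-h^{-3}$. Here $\log\frac{1-x}{1-\alpha}\le\kappa/100$. Use \eqref{eq:gaps} with $\theta=\kappa/2$ and $\zeta_i=(1-\alpha)\xi_i-\log\rho+\kappa/50$, for which $\log\E[e^{\theta\zeta_1}]\le-\kappa^2/100$. Now $e^{-m/h^2}$ is spare, and $m\ge k-v\ge n/(2h^3)$. So
\[
\textstyle\sum\nu(\cI)\le n^2\exp\big(h^4n^{1-\kappa/2}-n/(2h^5)\big).
\]

\item $x\ge\alpha-h^{-3}$. Use \eqref{eq:gaps} with $\zeta_i=(1-\alpha)\xi_i-\log\rho+2h^{-2}$ and $\theta=\theta_0$. This gives
\[
\textstyle\sum\nu(\cI)\le n^2\exp(eh^4n^\beta).
\]
\end{enumerate}
Our assumption on $\kappa$ gives $n^{-\kappa/2}\le n^{-\alpha/300}\le h^{-10}$. As $\mu\ge e^{D/2}$, each of the last three ranges contributes at most $\mu/n^3$. In the first range the terms with $c>D$ contribute at most $\mu/n^3$, and all terms together at most $\mu e^{D/4}$.
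\end{proof}

Let $B$ be an increasing path of length $k$ in $U'$ which shares at most $D$ edges with $A$. We try to \emph{repair} it as follows. Divide $[0,p]$ into consecutive windows $J_1,J_2,\dots$. Let $z_0$ be the first vertex of $B$, and let $z_i$ be the vertex that $B$ has reached at the end of $J_i$. Let $R$ be the set of vertices outside $B$, so that $|R|\ge0.45n$. We grow a path from $z_0$, treating the windows in order.
\begin{itemize}
\item If the current endpoint is $z_{i-1}$ and no common edge of $A$ and $B$ has its label in $J_i$, we follow $B$ to $z_i$.
\item Otherwise we make an \emph{attempt}. We look for an increasing path of length at most $h^2$ from the current endpoint to $z_i$, with labels in $J_i$, with no edge in $A\cup B$, and with inner vertices in the unused part of $R$. If there is one we append it, and if not we stay where we are.
\end{itemize}
In an attempt the current endpoint precedes $z_i$ on $B$, so we always have a path. It is increasing in $U$, because it avoids the edges of $A$. The repair is \emph{successful} if fewer than $2D$ attempts are made.

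\begin{claim}\label{repair}
Given $A$, $B$ and their labels, the repair is successful with probability at least $1-e^{-D}$.
\end{claim}

\begin{proof}
The labels outside $A\cup B$ are independent and uniform, and we reveal them window by window. Except with probability $e^{-\Omega(n)}$, no vertex ever sends more than $0.3|R|$ revealed edges into $R$. The first $2D$ attempts use at most $2Dh^2=o(n)$ vertices of $R$. So, as long as the degree condition holds, Lemma~\ref{connect} applies in each of them to the unrevealed edges outside $A\cup B$ among the two ends and the unused vertices of $R$. Each attempt therefore fails with conditional probability at most $n^{-4}$.

At most $D$ attempts are made in windows containing the label of a common edge, and every other attempt directly follows a failed one. So if $2D$ attempts are made, at least $D$ of the first $2D$ fail. This has probability at most $4^Dn^{-4D}+e^{-\Omega(n)}\le e^{-D}$.
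\end{proof}

Suppose that the labels of $A$ satisfy Claim~\ref{overlap}. The expected number of increasing paths $B$ of length $k$ in $U'$ which share more than $D$ edges with $A$, or whose repair is unsuccessful, is at most $\mu(n^{-2}+e^{-D/2})=o(\mu/n)$. By Lemma~\ref{plant}(a), whp $X_k'>\mu/n$. Hence whp some $B$ is repaired successfully.

The repaired path contains all edges of $B$ except those in at most $2D$ windows. The lost edges consist of at most $D$ edges of $A$ and at most $3D$ paths which are increasing in $U$ and have their labels in a single window. By \eqref{eq:gain}, whp all such paths have length at most $h^2$. Therefore whp $L\ge k-D-3Dh^2\ge\alpha n-n^\beta h^{10}$, which completes the proof of (b).

\subsection*{Part (c)}

Let $k^*=\max\{k:\mu_k\ge1\}$. By \eqref{eq:Phi}, $k^*/n\to\alpha(p_0)>1/2$. For $k=(1+o(1))k^*$ with $k<n$ we have $\mu_{k+1}/\mu_k=p(n-k-1)/(k+1)\le1/4$. So if the integer $\omega$ tends to infinity slowly, then $\mu_{k^*+\omega}\to0$ and $\mu_{k^*-\omega}\to\infty$. By Markov's inequality and Theorem~\ref{lognormal}, which is proved independently in the next section, whp $|L-k^*|\le\omega$. For fixed $p<1$, Stirling's formula gives $\mu_k=\Theta(\sqrt n\,(1-\alpha)^{(k-\alpha n)/\alpha})$ when $k=\alpha n+O(h)$. This yields the stated value of $k^*$. \hfill$\Box$

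\section{Proof of Theorem \ref{lognormal}}

We bound the second moment, and then exhibit an asymptotically normal statistic which accounts for almost all of it. This strategy is that of small subgraph conditioning \cite{RW}; see also Janson's log-normal laws \cite{J}. For $p=1$ and $k=n-1$ the second moment was computed in \cite{LL}. Write $X=X_k$ and $\mu=\mu_k$, and recall that $\alpha>1/2$ and $\rho<2$.

\begin{claim}\label{second}
$\limsup\E[X^2]/\mu^2\le e^{\sigma^2}$.
\end{claim}

\begin{proof}
By Lemma~\ref{plant}, $\E[X^2]/\mu^2=\sum_\cI\E[\nu(\cI)]/\mu$. Since $F/p$ is the sum of $m+j+1$ of the $k+1$ uniform spacings of $[0,1]$, a beta integral gives
\[
\frac{\E[\nu(\cI)]}{\mu}\le\frac{2^{j_1}k!}{(n)_{c+j}\,p^c\,m!}\,\E[(F/p)^m],\qquad
\E[(F/p)^m]=\frac{(2m+j)!\,k!}{(m+j)!\,(k+m)!}.
\]
A sequence of $j$ run lengths can be placed along $A$ in $\binom{m+1}{j}$ ways. For a fixed sequence we have $\E[(F/p)^m]\to2^{j-c}$. Including the extra factor from Lemma~\ref{plant}(b), it contributes at most $e^{-2\alpha^2}2^{j_1}(\rho/2)^c(2\alpha)^j/j!+o(1)$. The sum of these limits over all sequences is
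\[
\exp\Big(-2\alpha^2+2\alpha\Big(\rho+\sum_{\ell\ge2}(\rho/2)^\ell\Big)\Big)=e^{\sigma^2}.
\]

It remains to show that large $c$ are negligible. There are $\binom{c-1}{j-1}$ sequences with given $c\ge1$ and $j$, where $j\le m+1\le n-c$. Put
\[
Q(c)=\frac{k!^2\,(2m)!}{(n)_c\,p^c\,m!^2\,(k+m)!},\qquad y=\frac{6e(m+1)}{n-c}\le6e .
\]
We use $\binom{m+1}j\le(m+j)!/(j!\,m!)$ and $(n-c)_j\ge((n-c)/e)^j$. The families with $c$ edges contribute at most
\begin{equation}\label{eq:tail}
Q(c)\sum_{j=1}^{m+1}\binom{c-1}{j-1}\frac{2^j(2m+j)_j}{j!\,(n-c)_j}\le Q(c)\,y\sum_{i=0}^m\frac{(cy)^i}{i!^2}\le Q(c)e^{O(\sqrt c)} .
\end{equation}
We have $Q(0)=1$, $Q(k)=(n-k)/\mu$ and
\[
\frac{Q(c+1)}{Q(c)}=\frac{2k-c}{4p(n-c)}\cdot\frac{2m}{2m-1}.
\]
As $2k>n$, this ratio increases with $c$, so $Q$ is log-convex. Fix a small $\eta>0$ and distinguish three ranges.

If $c\le\eta n$, the ratio is at most a constant smaller than $1$, since $\rho<2$. So \eqref{eq:tail} is bounded by a summable function of $c$, uniformly in $n$.

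If $m\le\eta n$, put $x=k/(4p(n-c))$. Since $\alpha/(p_0(1-\alpha))=(1-\alpha)^{-1/\alpha}>4$ (this is $+\infty$ if $\alpha=1$), we have $x\ge x_0$ for a constant $x_0>1$. Also $Q(c)\le x^{-m}(n-k)/\mu$, $(n-k)y\le6e(m+1)$ and $cy\le24ex(m+1)$. As $x^{i-m}\le x_0^{i-m}$ for $i\le m$, the middle expression in \eqref{eq:tail} is at most $\mu^{-1}x_0^{-m}e^{O(\sqrt{m+1})}$. This range contributes $O(1/\mu)=o(1)$.

For the remaining $c$, log-convexity and the previous two ranges give $Q(c)=e^{-\Omega(n)}$, so they contribute $o(1)$ as well.
\end{proof}

Fix an integer $\ell_0\ge2$ and put $\lambda=k/p\sim\rho n$. For a path $\gamma$ in $K_n$ of length $\ell\in[1,\ell_0]$, with labels $u_1,\dots,u_\ell$, define
\[
g_\gamma=\frac{\rho^\ell}{n}e^{-\lambda(u_\ell-u_1)}\mathbf 1[u_1<\dots<u_\ell\le p],\qquad
\hat g_\gamma=\prod_{e\in\gamma}(I-\E_e)\,g_\gamma,\qquad Y=\sum_\gamma\hat g_\gamma .
\]
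Here $\E_e$ averages over the label of $e$, and we write $\E_J$ for the average over the labels of a set $J$ of edges. Thus $\hat g_\gamma$ has mean zero in each of its variables. Once one label is fixed, averaging $g_\gamma$ over any other label gains a factor $O(1/n)$. Hence for all $J\subseteq\gamma$, uniformly in the remaining labels,
\begin{equation}\label{eq:power}
\E_J[g_\gamma]+\E_J|\hat g_\gamma|=O\big(n^{-1-\min\{|J|,\ell-1\}}\big).
\end{equation}
In particular $\hat g_\gamma=g_\gamma+O(n^{-2})$ when $\ell\ge2$. Put
\[
\sigma_0^2=2\alpha\rho(1-p_0)+2\alpha\sum_{\ell=2}^{\ell_0}(\rho/2)^\ell,
\]
which tends to $\sigma^2$ as $\ell_0\to\infty$.

\begin{claim}\label{clt}
In distribution, $Y(U)\to\sigma_0\cN$ and $Y(U')\to\sigma_0\cN+\sigma_0^2$.
\end{claim}

\begin{proof}
Terms of $Y(U)$ with different edge sets are orthogonal. The terms with $\ell=1$ sum to $\frac{2\rho}n(e(G_{n,p})-p\binom n2)$, whose variance tends to $2\alpha\rho(1-p_0)$. For $\ell\ge2$ we have $\E[g_\gamma^2]\sim\rho^{2\ell}n^{-2}p(2\lambda)^{1-\ell}$, and $g_\gamma g_{\gamma'}=0$ if $\gamma'$ is the reverse of $\gamma$. Replacing $g$ by $\hat g$ changes these second moments by $O(n^{-\ell-2})$. So the terms of length $\ell$ have total variance $2\alpha(\rho/2)^\ell+o(1)$, and $\mathrm{Var}(Y)\to\sigma_0^2$.

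Now fix $r\ge3$. The joint cumulant of $\hat g_{\gamma_1},\dots,\hat g_{\gamma_r}$ vanishes unless, after reordering, each $\gamma_i$ with $i\ge2$ shares an edge with an earlier path. Suppose that $\gamma_1$ has length $\ell$ and that $\gamma_i$ has $d_i$ new edges for $i\ge2$. There are $O(n^{\ell+1+\sum d_i})$ such tuples. The cumulant is a bounded linear combination of products of moments. In each product, integrate over the new edges of $\gamma_r,\gamma_{r-1},\dots,\gamma_1$ in turn. By \eqref{eq:power}, the product is $O(n^{-\ell}\prod_{i\ge2}n^{-1-d_i})$. So the $r$th cumulant of $Y$ is $O(n^{2-r})$, and the first limit follows.

For the second limit, condition on $A$. Paths edge-disjoint from $A$ contribute equally to $Y(U)$ and $Y(U')$. There are $O(n^\ell)$ paths of length $\ell$ sharing an edge with $A$. By orthogonality and \eqref{eq:power}, their contribution to $Y(U)$ has second moment $O(1/n)$.

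Consider next the paths $\gamma$ with at least one edge in $A$ and $d\ge1$ edges outside it. There are $O(n^{1+d})$ of them. Given $(t_i)$, the term $\hat g_\gamma(U')$ is orthogonal to $\hat g_{\gamma'}(U')$ unless $\gamma'\setminus A=\gamma\setminus A$, which leaves $O(1)$ choices of $\gamma'$. By \eqref{eq:power}, each remaining product has expectation $O(n^{-2-d})$. So the contribution of these paths to $Y(U')$ also has second moment $O(1/n)$.

We are left with the subpaths of $A$. Those of length $1$ contribute $2k\rho(1-p)/n\to2\alpha\rho(1-p_0)$. Those of length $\ell\ge2$ contribute
\[
\frac{\rho^\ell}n\sum_{i=1}^{k-\ell+1}e^{-\lambda(t_{i+\ell-1}-t_i)}+O(1/n).
\]
Writing the spacings as normalized exponentials, we see from the law of large numbers that this tends to $\alpha\rho^\ell2^{1-\ell}$ in probability. Hence $Y(U')-Y(U)\to\sigma_0^2$ in probability.
\end{proof}

To finish, let $\phi(y)=\min\{e^{y-\sigma_0^2/2},K\}$, a bounded continuous function. By Lemma~\ref{plant}(a), $\E[\phi(Y)X/\mu]=\E[\phi(Y(U'))]$. Claims~\ref{second} and~\ref{clt} now give
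\[
\limsup_{n\to\infty}\E\big[(X/\mu-\phi(Y))^2\big]\le e^{\sigma^2}-2\E[\phi(\sigma_0\cN+\sigma_0^2)]+\E[\phi(\sigma_0\cN)^2].
\]
As $K\to\infty$ the right-hand side tends to $e^{\sigma^2}-e^{\sigma_0^2}$, which tends to $0$ as $\ell_0\to\infty$. Since $\phi(Y)\to\phi(\sigma_0\cN)$ in distribution, and the latter tends to $e^{\sigma\cN-\sigma^2/2}$ in the same double limit, the theorem follows. \hfill$\Box$

\end{document}
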